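# The Sample Complexity of Testing (Conditional) Mutual Information, up to Constant Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given samples of discrete random variables $(A,B,C)$, conditional mutual information testing asks whether $I(A:C|B)=0$ or $I(A:C|B)\ge\varepsilon$. Seyfried, Sen and Tomamichel bounded its sample complexity from above, up to polylogarithmic factors, and conjectured that their bound is tight. We prove this conjecture. We also determine the sample complexity up to a universal constant factor, for all three alphabet sizes and all $\varepsilon$ below a universal constant. Two logarithms remain in the answer, and both are necessary. The same methods settle the problem in squared Hellinger distance. They also show that the total variation tester of Canonne, Diakonikolas, Kane and Stewart is optimal for all alphabet sizes.

## 1 Introduction

Distribution testing asks how many samples are needed to decide whether an unknown distribution has a given property. For independence, the question goes back to [BFF+01] and was answered in total variation distance in [DK16]. Conditional independence, which underlies graphical models and causal inference, is harder. Its sample complexity depends on three alphabet sizes $d_A,d_B,d_C$ and a threshold $\varepsilon$, and the best algorithms pass through several regimes as these vary.

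Canonne, Diakonikolas, Kane and Stewart [CDKS18] gave the first sublinear tester, in total variation distance. Testing with respect to conditional mutual information (CMI) was used in [BGPV21] to analyze the Chow–Liu algorithm. Seyfried, Sen and Tomamichel [SST25] then gave a CMI tester that is sublinear in the domain size and nearly linear in $1/\varepsilon$. They conjectured that it is optimal up to polylogarithmic factors. Three of the five terms in their bound had no matching lower bound, and the same terms were open in total variation distance.

We prove the missing lower bounds and identify the logarithmic factors. For example, when all three alphabets have size $d$, CMI testing has sample complexity
$$\Theta\left(\frac{d^{7/4}\log\min\{d,1/\varepsilon\}+\log(1/\varepsilon)}{\varepsilon}\right).$$

Section 2 states the results and outlines the methods, and Section 3 fixes notation. Section 4 presents the tester. Section 5 proves the lower bounds in Hellinger and total variation distance. Section 6 proves the additional logarithmic factor for CMI. Three calculations are deferred to Appendix A.

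## 2 Overview of Results

### 2.1 Problem Setup

Let $P=P_{ABC}$ be a distribution on $[d_A]\times[d_B]\times[d_C]$. Throughout, $d_A\ge d_C\ge2$ and $d_B\ge1$. We call $P$ a *Markov chain* if $P=P_{AB}P_{C|B}$. The *sample complexity* of a problem is the least number of i.i.d. samples with which it can be solved with probability at least $2/3$.

**Problem 1 (CMI testing).** Distinguish Markov chains from distributions with $I(A:C|B)=D(P\|P_{AB}P_{C|B})\ge\varepsilon$. We write $\mathrm{SC}_{\rm CMI}$ for the sample complexity, and $\mathrm{SC}_{\rm MI}$ for the case $d_B=1$ of mutual information (MI) testing.

**Problem 2 (Conditional independence testing in $D_H^2$).** Distinguish Markov chains from distributions with $D_H^2(P,P_{AB}P_{C|B})\ge\varepsilon$. We write $\mathrm{SC}_H$ for the sample complexity.

**Problem 3 (Conditional independence testing in total variation).** Distinguish Markov chains from distributions at total variation distance at least $\varepsilon$ from every Markov chain. We write $\mathrm{SC}_{\rm TV}$ for the sample complexity.

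### 2.2 Our Results in Context

Define
$$f_{\rm small}=\min\left\{\frac{d_A^{1/4}d_B^{7/8}d_C^{1/4}}{\varepsilon},\frac{d_A^{2/7}d_B^{6/7}d_C^{2/7}}{\varepsilon^{8/7}}\right\},\qquad f_{\rm mid}=\frac{d_A^{1/2}d_B^{3/4}d_C^{1/2}}{\varepsilon},$$
$$f_{\rm asym}=\min\left\{\frac{d_A^{3/4}d_B^{3/4}d_C^{1/4}}{\varepsilon},\frac{d_A^{2/3}d_B^{2/3}d_C^{1/3}}{\varepsilon^{4/3}}\right\},\qquad R=\min\left\{\frac1\varepsilon,\ \frac{d_B^{1/4}d_C^{1/2}}{d_A^{1/2}\log d_C}\right\},$$
and $f=\max\{f_{\rm small},f_{\rm mid},f_{\rm asym}\}$. The results below hold for all alphabet sizes and all $0<\varepsilon\le\varepsilon_0$. Both $\varepsilon_0$ and the implied constants are universal.

**Result 1 (CMI testing).**
$$\mathrm{SC}_{\rm CMI}=\Theta(F),\qquad F:=\max\left\{f_{\rm small},\ f_{\rm mid}\log(2+R),\ f_{\rm asym},\ \frac{\log(1/\varepsilon)}{\varepsilon}\right\}.$$

The upper bound of [SST25, Result 2] is $\widetilde O(f)$, so Result 1 confirms their conjecture. Their lower bound [SST25, Result 3] covers $f_{\rm asym}$ and, through [CDKS18], the value of $f_{\rm small}$ at bounded $d_A,d_C$. This left a polynomial gap. For $d_A=d_C=d$, $d_B=d^2$ and constant $\varepsilon$, it gives $d^{7/3}$, while the answer is $d^{5/2}$.

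Taking $d_B=1$ gives the following.

**Result 2 (MI testing).**
$$\mathrm{SC}_{\rm MI}=\Theta\left(\min\left\{\frac{d_A^{3/4}d_C^{1/4}}{\varepsilon},\frac{d_A^{2/3}d_C^{1/3}}{\varepsilon^{4/3}}\right\}+\frac{\log(1/\varepsilon)}{\varepsilon}\right).$$

This was known up to polylogarithmic factors [SST25, Result 1]; see [CPSY26] for a recent connection to entropy testing. The necessity of the last term was observed in [BGPV21]. For $d_A=d_C=d$, Result 2 replaces the bound $O((d/\varepsilon)\log(d/\varepsilon))$ of [FO23] by $\Theta((d+\log(1/\varepsilon))/\varepsilon)$.

**Result 3 (Testing in $D_H^2$).** $\mathrm{SC}_H=\Theta(f)$.

For the simpler problem of equivalence testing in $D_H^2$, a bound without logarithms was obtained in [DKW18].

**Result 4 (Testing in total variation).**
$$\mathrm{SC}_{\rm TV}=\Theta\left(\max\left\{f_{\rm small},\ f_{\rm mid},\ \frac{d_A^{2/3}d_B^{2/3}d_C^{1/3}}{\varepsilon^{4/3}},\ \frac{(d_Ad_Bd_C)^{1/2}}{\varepsilon^2}\right\}\right).$$

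The upper bound in Result 4 is [CDKS18, Theorem 1.3], and our contribution is the lower bound. That paper proved tightness for $d_A=d_C=2$, and for $d_A=d_B=d_C$ with $\varepsilon=1/20$. The case $d_B=1$ is due to [DK16].

### 2.3 Methods

**The tester.** As in [CDKS18], we estimate weighted squared distances between $P$ and $P_{AB}P_{C|B}$ by unbiased statistics of degree four. The weights come from separate samples, which is a form of the flattening of [DK16]. Two such statistics suffice for $D_H^2$.

For CMI, we avoid the usual comparison of KL divergence with $D_H^2$, which loses a logarithm, and add two statistics. The first is linear and detects mass on very rare cells. The second uses Laguerre polynomials to resolve marginal probabilities a factor $\log d_C$ below the empirical scale. Gaining a logarithm in this way is familiar from entropy estimation [VV11, JVHW15, WY16], and Laguerre and Bessel functions play a related role in [OSW16].

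**Lower bounds.** We hide a random perturbation behind heavier symbols that act as noise, following [DK16, CDKS18]. For rare values of $B$, [CDKS18] match three moments on binary alphabets. For large alphabets, we show that a correction present with probability only $O(1/(d_Ad_C))$ cancels the first three moments. For frequent values of $B$, we use a rank-one perturbation. Its leading effect is one extra collision, which the noise absorbs.

**The logarithm.** We then correlate the signs of the perturbation with the masses of rows and columns. This puts a constant fraction of the perturbation on cells with a large likelihood ratio, and multiplies the CMI by $\log R$. Moment matching in the style of [VV11, WY16] hides the change.

## 3 Preliminaries

Logarithms are natural. The letter $K$ denotes a universal constant that may change from line to line. We write $x\lesssim y$ for $x\le Ky$, and $x\asymp y$ if this holds in both directions. We abbreviate $d_{AC}=d_Ad_C$, and similarly for other products. For an array $h$, let $|h|=\sum_i|h_i|$. In all proofs, $\varepsilon\le1/2$.

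The squared Hellinger distance is $D_H^2(P,P')=\frac12\sum(\sqrt P-\sqrt{P'})^2$. It is subadditive over product measures, and the total variation distance is at most $\sqrt{2D_H^2}$. The function $\varphi(x,y)=x\log(x/y)-x+y$ satisfies
$$(\sqrt x-\sqrt y)^2\le\varphi(x,y)\le(x-y)^2/y.$$
For a nonnegative array $\mu$, $\mathsf{Poi}(\mu)$ is the law of independent Poisson variables with means $\mu_i$. We use the following standard moment bound.

**Fact 3.1.** If $N\sim\mathsf{Poi}(x)$ and $k$ is an integer with $|k|\le8$, then $\mathbb E(1+N)^k\lesssim(1+x)^k$.

For $n>0$, put
$$\theta_1=\min\{n,d_B\}^{1/2},\qquad\theta_2=(d_C\min\{n,d_{AB}\})^{1/2},$$
$$\Lambda_{\rm small}=d_B^{3/4}(d_{AC}\theta_1)^{1/4},\qquad\Lambda_{\rm mid}=d_{AC}^{1/2}d_B^{3/4},\qquad\Lambda_{\rm asym}=(d_{AB}\theta_2)^{1/2}.$$
Each $\Lambda_i$ equals $n\varepsilon$ at $n=f_i$, and $\Lambda_i/n^{1/4}$ is nonincreasing in $n$. This gives the next fact.

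**Fact 3.2.** Let $0<\delta\le1$. If $n\ge f_i/\delta$, then $\Lambda_i\le\delta^{3/4}n\varepsilon$. If $n\le\delta f_i$, then $n\varepsilon\le\delta^{3/4}\Lambda_i$.

Finally, let $\ell=1+\frac14\log d_C$. The following lemma is proved in Appendix A.1.

**Lemma 3.3.** There is a function $G:\mathbb N_0\to\mathbb R$ such that, for all $s\ge0$ and $N\sim\mathsf{Poi}(s)$,
$$g(s):=\mathbb E\,G(N)\asymp\frac1{s+1/\ell},\qquad\mathbb E\,G(N)^2\lesssim\frac{d_C^{1/4}}{(1+s)^2}.$$

## 4 Conditional Independence Testing

In this section we prove the upper bounds.

**Theorem 4.1.** $\mathrm{SC}_H\lesssim f$ and $\mathrm{SC}_{\rm CMI}\lesssim F$.

### 4.1 Description of the Algorithm

Fix $n\ge1$ and let $\mu=nP$. For each $b$, we view $\mu$ as a matrix with rows $a$ and columns $c$. A dot denotes summation over an index. Put
$$r=\mu_{ab\cdot},\qquad s=\mu_{\cdot bc},\qquad m=\mu_{\cdot b\cdot},\qquad q=\frac{rs}m,\qquad\Delta=\mu-q.$$
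We suppress indices, and unmarked sums run over cells $(a,b,c)$. Cells with $rs=0$ contribute nothing and are omitted. Note that $q=nP_{AB}P_{C|B}$.

Define
$$h=\frac{(1+r)(1+s)}{1+m},\qquad\tilde h=h+\frac1{\theta_2},$$
and the weights
$$w_1=\frac1{(1+m)^2(1+r)(1+s)},\quad w_2=\frac1{(1+m)^2\tilde h},\quad w_3=\frac1{(1+m)^2(1+r)},\quad w_4=\log\frac{\tilde h}h.$$
The algorithm tests the four quantities
$$Q_1=\sum w_1m^2\Delta^2,\quad Q_2=\sum w_2m^2\Delta^2,\quad Q_3=\sum_{a,b}w_3m^2\Big(\sum_cg(s)\Delta\Big)^2,\quad Q_4=\sum w_4\mu$$
against the thresholds $\theta_1$, $\theta_2$, $\theta_3=d_B^{1/2}d_C^{3/4}$ and $\theta_4=\theta_2+\log(2+n)$.

A *draw* is an array with law $\mathsf{Poi}(\mu)$. A constant number of independent draws can be produced from $O(n)$ samples, with failure probability at most $1/100$.

> **Algorithm 1.** All draws are independent, and $K_0$ is a large constant.
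> 1. From three draws, take the marginal counts $\hat r_{ab}$, $\hat s_{bc}$ and $\hat m_b$, respectively. Let $\hat w_i$ be $w_i$ evaluated at these counts.
> 2. From three draws $X,X',X''$, form
> $$Y_{abc}=X_{abc}X'_{\cdot b\cdot}-X_{ab\cdot}X'_{\cdot bc},\qquad\bar Y_{ab}=\sum_cG(X''_{\cdot bc})Y_{abc}.$$
> Form an independent copy $(Y',\bar Y')$ in the same way.
> 3. With one more draw $X^*$, compute
> $$Z_1=\sum\hat w_1YY',\quad Z_2=\sum\hat w_2YY',\quad Z_3=\sum_{a,b}\hat w_3\bar Y\bar Y',\quad Z_4=\sum\hat w_4X^*.$$
> 4. Reject if $Z_i>K_0\theta_i$ for some $i$. Otherwise accept.

Theorem 4.1 rests on three statements, proved in the following subsections. Write $\Lambda=\Lambda_{\rm small}+\Lambda_{\rm mid}+\Lambda_{\rm asym}$.

**Lemma 4.2.** There are constants $K_0,K_1$ such that Algorithm 1 accepts every Markov chain with probability at least $0.9$, and rejects with probability at least $0.9$ whenever $Q_i\ge K_1\theta_i$ for some $i$.

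**Claim 4.3.** If $Q_i\lesssim\theta_i$ for $i=1,2$, then $nD_H^2(P,P_{AB}P_{C|B})\le\sum\Delta^2/(\mu+q)\lesssim\Lambda$.

**Claim 4.4.** If $Q_i\lesssim\theta_i$ for all $i$, then
$$nI(A:C|B)\lesssim\Lambda+\log(2+n)+\Lambda_{\rm mid}\log\left(2+\min\left\{\frac n{\Lambda_{\rm mid}},\frac{d_{BC}}{\ell\Lambda_{\rm mid}}\right\}\right).$$

*Proof of Theorem 4.1.* Let $\delta$ be a small constant. If $n=f/\delta$, then $\Lambda\le3\delta^{3/4}n\varepsilon$ by Fact 3.2. By Claim 4.3, a distribution with $D_H^2\ge\varepsilon$ must have some $Q_i\ge K_1\theta_i$, so Lemma 4.2 applies.

For CMI, take $n=F/\delta$. The function $\log(2+x)/x$ is decreasing, so
$$x\gtrsim\frac{\log(1/\varepsilon)}{\delta\varepsilon}\quad\Longrightarrow\quad\log(2+x)\lesssim\delta\log(1/\delta)\,x\varepsilon.$$
With $x=n$, this bounds the second term in Claim 4.4. If $R=1/\varepsilon$, the choice $x=n/\Lambda_{\rm mid}$ bounds the third term. Otherwise $R\asymp d_{BC}/(\ell\Lambda_{\rm mid})$, and the third term is $O(\delta n\varepsilon)$ directly. Thus $I(A:C|B)\ge\varepsilon$ again forces some $Q_i\ge K_1\theta_i$. ∎

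### 4.2 Analysis of the Statistics

We begin with an observation about random weights. Suppose $x_i\ge0$ are fixed and $\mathbb E[1/\hat w_i]\lesssim1/w_i$. Cauchy–Schwarz gives $(\sum w_ix_i)^2\le(\sum\hat w_ix_i)(\sum w_i^2x_i/\hat w_i)$. Applying Markov's inequality to the last factor, we get
$$\sum\hat w_ix_i\gtrsim\sum w_ix_i\quad\text{with probability at least }0.999.\tag{1}$$

**Lemma 4.5.** Let $Y,Y'$ be i.i.d. vectors with mean $y$ and covariance $\Sigma$. Let $\hat w$ be positive and independent of them, with $\mathbb E\hat w_i^2\lesssim w_i^2$ and $\mathbb E[1/\hat w_i]\lesssim1/w_i$. Put
$$Z=\sum\hat w_iY_iY_i',\qquad Q=\sum w_iy_i^2,\qquad V=\|\operatorname{diag}(w)^{1/2}\,\Sigma\,\operatorname{diag}(w)^{1/2}\|_F.$$
With probability at least $0.99$ we have $Z\ge Q/K-KV$, and also $Z\le KV$ if $y=0$.

*Proof.* Define $\hat Q,\hat V$ with $\hat w$ in place of $w$, and let $\hat W=\operatorname{diag}(\hat w)$. Given $\hat w$, the mean of $Z$ is $\hat Q$ and its variance is
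$$2y^T\hat W\Sigma\hat Wy+\hat V^2\le2\hat Q\hat V+\hat V^2.$$
By Chebyshev's inequality, $|Z-\hat Q|\le\hat Q/2+K\hat V$ with probability $0.999$. Moreover, $\mathbb E\hat V^2=\sum_{i,j}\Sigma_{ij}^2\,\mathbb E\hat w_i\hat w_j\lesssim V^2$. Markov's inequality and (1) finish the proof. ∎

*Proof of Lemma 4.2.* Fact 3.1 shows that $\hat w_1,\hat w_2,\hat w_3$ satisfy the hypotheses of Lemma 4.5. For $w_2$, note that $1/w_2$ is the sum of $(1+m)(1+r)(1+s)$ and $(1+m)^2/\theta_2$. Hence $w_2$ is within a factor two of the smaller of their reciprocals.

We have $\mathbb EY=m\Delta$, and the entries of $Y$ for different $b$ are independent. Fix $b$. Since $\mu\mu^T\preceq m\operatorname{diag}\mu$, and likewise for $r$ and $s$, the two terms of $Y$ have covariances
$$m\mu\mu^T+(m^2+m)\operatorname{diag}\mu\preceq(2m^2+m)\operatorname{diag}\mu,$$
$$rr^T\otimes\operatorname{diag}s+\operatorname{diag}r\otimes ss^T+\operatorname{diag}r\otimes\operatorname{diag}s\preceq(2m^2+m)\operatorname{diag}q.$$
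Therefore
$$\operatorname{Cov}Y\preceq4\operatorname{diag}\big(m(1+m)(\mu+q)\big).\tag{2}$$
The Frobenius norm is monotone on positive semidefinite matrices. So (2) can be used to bound the parameter $V_i$ of each $Z_i$, $i\le3$.

*The statistics $Z_1$ and $Z_2$.* For $i=1,2$,
$$V_i^2\lesssim\sum w_i^2(1+m)^2\,(r^2s^2+m^2\Delta^2).$$
For a given $b$, the terms with $r^2s^2$ sum to at most $m^2/(1+m)^2\le\min\{m,1\}$ if $i=1$, and to at most $d_C\min\{m,d_A\}$ if $i=2$. Also $w_i(1+m)^2\le\theta_i$. Hence $V_i^2\lesssim\theta_i^2+\theta_iQ_i$. By Lemma 4.5, with probability $0.99$, we have $Z_i\lesssim\theta_i$ for a Markov chain and $Z_i\ge Q_i/K-K\theta_i$ in general.

*The statistic $Z_3$.* Here $\mathbb E\bar Y=m\sum_cg(s)\Delta$. Write $G_{bc}=G(X''_{\cdot bc})$, and split $\operatorname{Cov}\bar Y$ by conditioning on $X''$.

By (2), the expected conditional covariance is dominated by the diagonal matrix with entries $4m(1+m)\sum_c(\mu+q)\mathbb EG_{bc}^2$. The covariance of the conditional mean has weighted trace
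$$\sum w_3m^2\Delta^2\operatorname{Var}G_{bc}\lesssim d_C^{1/4}Q_1,$$
which also bounds its weighted Frobenius norm. Thus
$$V_3\lesssim d_C^{1/4}\left[\sum_{a,b}\left(\frac m{(1+m)(1+r)}\sum_c\frac{q+|\Delta|}{(1+s)^2}\right)^2\right]^{1/2}+d_C^{1/4}Q_1.$$
Since $\sum_cq/(1+s)^2\le r\min\{1,d_C/m\}$, the terms with $q$ contribute $O(d_{BC})$ to the bracket. By Cauchy–Schwarz, those with $\Delta$ contribute $O(d_CQ_1)$.

If $Q_1$ exceeds a large multiple of $\theta_1$, then $Z_1$ already causes rejection. Otherwise $Q_1\lesssim d_B^{1/2}$, so $V_3\lesssim\theta_3$ and Lemma 4.5 applies as before.

*The statistic $Z_4$.* For a Markov chain, $\log(1+x)\le x$ and Fact 3.1 give
$$\mathbb EZ_4\lesssim\frac1{\theta_2}\sum\frac qh\le\frac1{\theta_2}\sum_b\Big(1+\frac1m\Big)\min\{m,d_A\}\min\{m,d_C\}\le2\theta_2.$$
So $Z_4\lesssim\theta_4$ with probability $0.99$.

In general $w_4\le\log(2+n)$, so $\sum w_4X^*$ has mean $Q_4$ and variance at most $Q_4\log(2+n)$. If $Q_4\ge K_1\theta_4$, this sum is at least $Q_4/2$ with probability $0.99$. Concavity of $\log(1+x)$ gives $w_4/\hat w_4\le1+\hat h/h$, which has bounded expectation. Applying (1) conditionally on $X^*$ gives $Z_4\gtrsim Q_4$.

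The lemma follows by choosing first $K_0$ and then $K_1$ large enough. ∎

### 4.3 Bounding the Hellinger Distance

Call $b$ *small* if $m<1$, and *large* otherwise. Call a cell *light* if $r<1$ and $s<1$. All cells with small $b$ are light. Put
$$x_b=\Big(d_{AC}\sum_{(a,c)\text{ light}}\Delta^2\Big)^{1/2}\ \ge\sum_{(a,c)\text{ light}}|\Delta|.$$
The assumptions on $Q_1$ and $Q_2$ give
$$\sum_{b\text{ small}}m^2x_b^2+\sum_{b\text{ large}}x_b^2\lesssim d_{AC}\theta_1,\qquad\sum_{b\text{ large}}\sum_{a,c}\frac{\Delta^2}{\tilde h}\lesssim\theta_2\le\Lambda_{\rm mid}.\tag{3}$$
By Hölder's inequality,
$$\sum_{b\text{ small}}\sqrt{mx_b}\lesssim\Lambda_{\rm small},\qquad\sum_{b\text{ large}}x_b\lesssim\Lambda_{\rm mid}.\tag{4}$$

*Proof of Claim 4.3.* We have $(\sqrt\mu-\sqrt q)^2\le\Delta^2/(\mu+q)\le|\Delta|$. The light cells of a given $b$ contribute at most $\min\{2m,x_b\}\le\sqrt{2mx_b}$. By (4), all light cells together contribute $O(\Lambda)$.

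The remaining cells have $m\ge1$ and $r+s\ge1$. Those with $q\ge\tilde h/2$ contribute $O(\theta_2)$ by (3). For the others, the inequality $\tilde h\le q+2(r+s)/m+1/\theta_2$ implies $\tilde h\le4(r+s)/m+2/\theta_2$. The sum of $\tilde h$ over these cells is therefore $O(d_{AB}+d_{ABC}/\theta_2)$. By Cauchy–Schwarz and (3), their sum of $|\Delta|$ is
$$O\big((\theta_2d_{AB}+d_{ABC})^{1/2}\big)=O(\Lambda).\qquad∎$$

### 4.4 Bounding the Conditional Mutual Information

For a set $\mathcal S$ of cells with mass $\lambda=\sum_{\mathcal S}\mu$, and a positive function $y$, Jensen's inequality gives
$$\sum_{\mathcal S}\mu\log y\le\lambda\log\Big(\frac1\lambda\sum_{\mathcal S}\mu y\Big).\tag{5}$$
We also use that $\lambda\log(x/\lambda)\le x$, and that $\lambda\log(1+x/\lambda)$ increases with $\lambda$. For each $b$, we have $\sum_{a,c}\mu/r\le d_A$ and $\sum_{a,c}\mu/s\le d_C$.

*Proof of Claim 4.4.* We have $nI(A:C|B)=\sum\varphi(\mu,q)$. If $\mu\le2q$, then $\varphi(\mu,q)\le3\Delta^2/(\mu+q)$, and Claim 4.3 applies. From now on we consider only cells with $\mu>2q$. On these, $\mu\le2\Delta$ and $\varphi(\mu,q)\le\mu\log(\mu/q)$.

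*Step 1: small $b$.* For any $b$, let $\lambda_b\le\min\{m,2x_b\}$ be the mass of its light cells with $\mu>2q$. Applying (5) separately to $\mu$, $1/r$ and $1/s$ shows that they contribute at most
$$\lambda_b\log(4mx_b^2/\lambda_b^3).\tag{6}$$
This is at most $4\lambda_b\log(\sqrt{2mx_b}/\lambda_b)\lesssim\sqrt{mx_b}$. By (4), the small $b$ contribute $O(\Lambda_{\rm small})$.

*Step 2: cells that are not light.* Put $y=\mu/\tilde h$. By (3), $\sum\mu y\lesssim\theta_2$ over the cells with large $b$. Moreover,
$$\log\frac\mu q\le w_4+\log\big(y(1+1/r)(1+1/s)\big).\tag{7}$$
Over any set of cells, $w_4$ contributes at most $Q_4\lesssim\Lambda+\log(2+n)$.

Consider the last logarithm in (7). If $r,s\ge1$, it is at most $4y$, and these cells contribute $O(\theta_2)$. If $r<1\le s$, it is at most $2\sqrt{y/r}$, and these cells contribute at most
$$2\Big(\sum\mu y\Big)^{1/2}\Big(\sum\mu/r\Big)^{1/2}\lesssim(\theta_2d_{AB})^{1/2}=\Lambda_{\rm asym}.$$
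The case $s<1\le r$ is the same, since $d_C\le d_A$.

*Step 3: light cells with large $b$, first bound.* Let $\mathcal S$ be the set of these cells. Its mass $\lambda$ is $O(\Lambda_{\rm mid})$ by (4). The expression (6) is at most $\lambda_b\log(m/\lambda_b)+4x_b$. Summing over $b$ and using Jensen's inequality, we find that $\mathcal S$ contributes at most
$$\lambda\log(n/\lambda)+O(\Lambda_{\rm mid})\lesssim\Lambda_{\rm mid}\log(2+n/\Lambda_{\rm mid}).$$

*Step 4: light cells with large $b$, second bound.* Put $T=\Lambda_{\rm mid}\log(2+d_{BC}/(\ell\Lambda_{\rm mid}))$. It remains to show that $\mathcal S$ also contributes $O(\Lambda+T+Q_4)$.

Call a row $(a,b)$ *regular* if $\sum_cg(s)\mu\le2\sum_cg(s)q$, where both sums run over all $c$. Let $\mathcal S_1$ be the part of $\mathcal S$ in regular rows, and let $\mathcal S_2$ be the rest. Denote their masses by $\lambda'$ and $\lambda''$.

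On $\mathcal S_1$, write
$$\frac\mu q=\mu\cdot\frac{mg(s)}r\cdot\frac1{sg(s)}.$$
By (3), regularity and Lemma 3.3,
$$\sum_{\mathcal S_1}\mu^2\lesssim\theta_1,\qquad\sum_{\mathcal S_1}\mu\frac{mg(s)}r\le2\sum_{a,b,c}sg(s)\lesssim d_{ABC},\qquad\sum_{\mathcal S_1}\frac\mu{sg(s)}\lesssim\lambda'+\frac{d_{BC}}\ell.$$
Note that $\theta_1d_{ABC}\le\Lambda_{\rm mid}^2$. Three applications of (5) bound the contribution of $\mathcal S_1$ by
$$2\lambda'\log\frac{K\Lambda_{\rm mid}}{\lambda'}+\lambda'\log\Big(1+\frac{d_{BC}}{\ell\lambda'}\Big)\lesssim T.$$

In a row that is not regular, $\sum_cg(s)\mu\le2\sum_cg(s)\Delta$. On $\mathcal S$ we have $g(s)\gtrsim1$ and $w_3m^2\gtrsim1$. Cauchy–Schwarz therefore gives
$$\lambda''\lesssim(d_{AB}Q_3)^{1/2}\lesssim\Lambda_{\rm mid}d_C^{-1/8}.$$
Use (7), and apply (5) to $y$, $1/r$ and $1/s$. The contribution of $\mathcal S_2$ is at most
$$Q_4+\lambda''\log\frac{K\theta_2d_{AB}d_{BC}}{\lambda''^3}\le Q_4+2\lambda''\log\frac{K\Lambda_{\rm asym}}{\lambda''}+\lambda''\log\frac{d_{BC}}{\ell\lambda''}+\lambda''\log\ell.$$
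This is $O(Q_4+\Lambda+T)$, because $d_C^{-1/8}\log\ell\lesssim1$. ∎

## 5 Lower Bounds for Conditional Independence Testing

**Theorem 5.1.** For $\varepsilon\le\varepsilon_0$, each of $\mathrm{SC}_H$, $\mathrm{SC}_{\rm CMI}$ and $\mathrm{SC}_{\rm TV}$ is $\Omega(f)$. Moreover, the lower bound in Result 4 holds.

In Sections 5 and 6 we prove bounds at threshold $\gamma'\varepsilon$, for $\varepsilon\le1/2$ and a universal $\gamma'>0$. All our rates change by a constant factor when $\varepsilon$ does. We therefore leave this rescaling implicit; it determines $\varepsilon_0$.

### 5.1 Some Preliminary Results

For a nonnegative $d_A\times d_C$ matrix $\mu$, define $\operatorname{dist}(\mu)$ according to the problem:

- For Problem 1, it is $\sum\varphi(\mu,q)$, where $q_{ac}=\mu_{a\cdot}\mu_{\cdot c}/|\mu|$.
- For Problems 2 and 3, it is the infimum of $\frac12\sum(\sqrt\mu-\sqrt\nu)^2$ and of $\frac12|\mu-\nu|$, respectively, over nonnegative $\nu$ of rank at most one.

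All three are homogeneous of degree one, and the Hellinger version is the smallest.

**Lemma 5.2.** For each $\gamma\in(0,1)$ there is $\gamma'>0$ with the following property. Let $d_B\ge2$, let $\mu^0,\mu^1$ be random nonnegative matrices, and put $\mathsf P_i=\mathbb E\,\mathsf{Poi}(\mu^i)$. Suppose that

1. $\mu^0$ always has rank at most one;
2. $\mathbb E|\mu^1|\le n/(\gamma d_B)$;
3. $\operatorname{dist}(\mu^1)\ge\gamma n\varepsilon/d_B$ with probability at least $\gamma$;
4. $d_BD_H^2(\mathsf P_0,\mathsf P_1)\le\gamma'$.

Then testing at threshold $\gamma'\varepsilon$ requires at least $\gamma'n$ samples.

*Proof.* Fill $d_B-1$ values of $b$ with independent copies of $\mu^i$. Put mass $n$ on one cell of the last value, and normalize. For $i=0$ this gives a Markov chain.

For $i=1$, with probability at least $\gamma/2$, at least a $\gamma/2$ fraction of the copies satisfy the inequality in condition 3. The total mass exceeds $5n/\gamma^2$ with probability at most $\gamma/4$. So with probability at least $\gamma/4$, the distribution is at distance at least $\gamma^4\varepsilon/20$.

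Suppose a tester for this threshold uses $N<\gamma'n$ samples. Majority voting reduces its error to $\gamma/100$ with $O_\gamma(N)$ samples. The unnormalized array has mass at least $n$. For small $\gamma'$, its Poisson counts therefore supply enough i.i.d. samples with probability $1-\gamma/100$. The rejection probabilities for $i=0$ and $i=1$ then differ by at least $\gamma/8$. But the two laws of the counts are at total variation distance at most $\sqrt{2\gamma'}$, a contradiction for small $\gamma'$. ∎

Each construction below has a small constant $\delta\le1/2$. Conditions 1–3 hold with a $\gamma$ independent of $\delta$, and $\delta$ is then chosen to ensure condition 4.

**Lemma 5.3.** Let $0<x\le1$. Suppose $\mu$ has $k$ disjoint submatrices equal to $\kappa\begin{pmatrix}1+x&1-x\\1-x&1+x\end{pmatrix}$. Then $\operatorname{dist}(\mu)\gtrsim k\kappa x^2$ for all three problems, and $\operatorname{dist}(\mu)\gtrsim k\kappa x$ for Problem 3.

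*Proof.* In the corresponding submatrix of a rank-one $\nu$, the diagonal and antidiagonal products agree. So some diagonal entry is at most $\kappa$, or some antidiagonal entry is at least $\kappa$. Sum the contributions of these $k$ entries. ∎

We apply Lemma 5.3 to a fixed family of $\Omega(d_{AC})$ disjoint $2\times2$ blocks. If each block has the required form with probability $\Omega(1)$, then with probability $\Omega(1)$ a constant fraction of them do.

For condition 4, we work with finite signed measures on count arrays $N\in\mathbb N_0^{d_A\times d_C}$. Under convolution and the norm $\|\cdot\|_1$, they form a commutative Banach algebra. Let $z_{ac}$ be the point mass at the array with a single count in cell $(a,c)$. Put $t_{ac}=z_{ac}-1$ and $\langle h,t\rangle=\sum h_{ac}t_{ac}$. Then
$$\mathsf{Poi}(\mu)=\exp\langle\mu,t\rangle,\qquad\|\langle h,t\rangle\|_1\le2|h|.$$
Inequalities between measures, and absolute values of measures, are pointwise. Put $\|M\|_{\mathsf P}^2=\sum_NM(N)^2/\mathsf P(N)$.

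**Fact 5.4.** Let $\nu$ have positive entries.

- (a) If $0\le\mu\le\nu$, then $\mathsf{Poi}(\mu)\le e^{|\nu|-|\mu|}\mathsf{Poi}(\nu)$.
- (b) The measure $\big(\prod z_{ac}^{j_{ac}}\big)\mathsf{Poi}(\nu)$ has density $\prod(N_{ac})_{j_{ac}}/\nu_{ac}^{j_{ac}}$ with respect to $\mathsf{Poi}(\nu)$. Here $(x)_j$ is the falling factorial.
- (c) In the inner product of $\|\cdot\|_{\mathsf{Poi}(\nu)}$, the measures $\mathsf{Poi}(\nu+h)$ and $\mathsf{Poi}(\nu+h')$ have product $\exp(\sum hh'/\nu)$. Consequently, $\langle h,t\rangle^j\mathsf{Poi}(\nu)$ and $\langle h',t\rangle^k\mathsf{Poi}(\nu)$ have product $\mathbb 1[j=k]\,k!\,(\sum hh'/\nu)^k$.
- (d) If $M=\mathbb EM_\omega$, $\mathsf P=\mathbb E\mathsf P_\omega$ and $p\ge1$, then $\sum|M|^p/\mathsf P^{p-1}\le\mathbb E\sum|M_\omega|^p/\mathsf P_\omega^{p-1}$.
- (e) If $\mathsf P_1-\mathsf P_0=M+M'$, then $D_H^2(\mathsf P_0,\mathsf P_1)\le2\|M\|_{\mathsf P_0}^2+\|M'\|_1$.

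Parts (a)–(c) follow from the Poisson formula, and (d) is Jensen's inequality. For (e), bound $(\sqrt{\mathsf P_1}-\sqrt{\mathsf P_0})^2$ by $4M^2/\mathsf P_0$ where $|M'|\le|M|$, and by $2|M'|$ elsewhere.

Finally, we record the two-point example of [BGPV21]. Let $B$ be constant, and let $A=C$ be either constant or Bernoulli with parameter $x\le1/4$. Distinguishing the two cases takes $\Omega(1/x)$ samples. In the second case, $I(A:C|B)\ge x\log(1/x)$ and $D_H^2\ge x/8$, and the total variation distance to every Markov chain is $\Omega(x)$. Hence
$$\mathrm{SC}_H,\ \mathrm{SC}_{\rm TV}\gtrsim1/\varepsilon,\qquad\mathrm{SC}_{\rm CMI}\gtrsim\log(1/\varepsilon)/\varepsilon.\tag{8}$$

### 5.2 The Asymmetric Regime

The construction for this regime is from [SST25, Sections 6 and 8], which builds on [DK16]. We include a short analysis that is valid for all alphabet sizes.

**Lemma 5.5.** All three problems require $\Omega(f_{\rm asym})$ samples.

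*Proof.* Let $n=\delta f_{\rm asym}$, $\rho=n\varepsilon/d_{AB}\le\delta$ and $\alpha=\min\{1/2,n/d_{AB}\}$. The rows are chosen independently. With probability $\alpha$, all entries of a row are $1/d_C$. Otherwise they are $\rho/d_C$ in $\mu^0$, and $(1+\sigma_{ac})\rho/d_C$ in $\mu^1$, with independent uniform signs $\sigma_{ac}$. Conditions 1 and 2 are immediate, and Lemma 5.3 gives condition 3.

Let $\mathsf L_*,\mathsf L_0,\mathsf L_1$ be the laws of the counts in these three kinds of rows. Put $x=\rho(1-\rho)/d_C$ and $y=\rho^2/d_C$. By Fact 5.4(c),
$$\begin{aligned}e^{-(1-\rho)^2}\|\mathsf L_1-\mathsf L_0\|_{\mathsf L_*}^2&=(\cosh^2x\cosh y+\sinh^2x\sinh y)^{d_C}-2\cosh^{d_C}x+1\\&=(\cosh^{d_C}x-1)^2+\cosh^{2d_C}x\,\big[(\cosh y+\tanh^2x\sinh y)^{d_C}-1\big]\\&\lesssim\rho^4/d_C.\end{aligned}$$
Each row thus contributes $O(\rho^4/(\alpha d_C))$ to $D_H^2$. By Fact 3.2,
$$d_BD_H^2(\mathsf P_0,\mathsf P_1)\lesssim\frac{d_{AB}\rho^4}{\alpha d_C}\lesssim\Big(\frac{n\varepsilon}{\Lambda_{\rm asym}}\Big)^4\le\delta^3.$$
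This proves the lemma for $d_B\ge2$.

If $d_B=1$ and $d_A\ge3$, fix one row to have all entries $n/d_C$. This supplies the extra mass $n$ in the proof of Lemma 5.2 and keeps $\mu^0$ of rank one. That proof then applies with a single copy. If $d_B=1$ and $d_A=2$, use (8). ∎

### 5.3 The Small Regime

**Lemma 5.6.** If $d_B\ge2$, all three problems require $\Omega(\min\{f_{\rm small},d_B/\varepsilon\})$ samples.

The construction uses the following pair of measures, obtained in Appendix A.2.

**Claim 5.7.** There are a constant $\vartheta\in(0,1]$ and probability measures $\pi_0,\pi_1$ on $[0,1]^3$ with the following properties. The measure $\pi_0$ is supported on $\{\omega_3=\omega_1\omega_2\}$. The two measures agree on all monomials of degree at most three, except that $\int\omega_3^2\,d(\pi_0-\pi_1)=\vartheta$.

*Proof of Lemma 5.6.* Put
$$n=\delta\min\{f_{\rm small},d_B/\varepsilon\},\quad\lambda=\frac{n\varepsilon}{d_B}\le1,\quad\kappa=\frac\lambda{d_{AC}},\quad\eta=\frac{\lambda^2}{d_{AC}},\quad\alpha=\min\Big\{\frac12,\frac n{d_B}\Big\}.$$
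Let $u,v$ be the uniform probability vectors on $[d_A]$ and $[d_C]$. Let $(a_j,c_j)$, $j=1,2,3$, be independent uniform cells. Define $\mu^i$ as the following mixture.

- *Noise*, with probability $\alpha$: the matrix $\nu=(u+\sum_je_{a_j})(v+\sum_je_{c_j})^T$.
- *Signal*, with probability $\vartheta/4$: all entries are $\kappa$ if $i=0$. If $i=1$, they are $\kappa(1+\sigma_{ac})$, with independent uniform signs.
- *Correction*, with probability $1/(4d_{AC})$: the matrix $\lambda(uv^T+h)$, where $\omega\sim\pi_i$ and
$$h=\omega_1e_{a_1}v^T+\omega_2ue_{c_1}^T+\omega_3e_{a_1}e_{c_1}^T.$$
- The zero matrix, with the remaining probability.

Then $\mu^0$ has rank at most one, and $\mathbb E|\mu^1|\le16\alpha+4\lambda\lesssim n/d_B$. Lemma 5.3, applied to the signal, gives condition 3.

Let $\mathsf U=\mathsf{Poi}(\lambda uv^T)$. The signal contributes
$$\frac\vartheta4\,\mathsf U\Big(\prod_{a,c}\cosh(\kappa t_{ac})-1\Big)=\frac\vartheta4\,\mathsf U\sum_{j\ge1}p_j(t)$$
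to $\mathsf P_1-\mathsf P_0$. Here $p_j$ is homogeneous of degree $2j$, and $p_1=\frac{\kappa^2}2\sum t_{ac}^2$. The coefficients of $p_j$ are nonnegative and at most those of $p_1^j/j!$.

For the correction, Taylor's formula gives
$$\mathsf{Poi}(\lambda(uv^T+h))=\mathsf U\sum_{k\le3}\frac{\lambda^k\langle h,t\rangle^k}{k!}+\lambda^4\langle h,t\rangle^4\int_0^1\frac{(1-x)^3}6\,\mathsf{Poi}(\lambda(uv^T+xh))\,dx.\tag{9}$$
By Claim 5.7, the polynomial part contributes
$$-\frac1{4d_{AC}}\cdot\frac{\vartheta\lambda^2}2\,\mathsf U\,\mathbb E\,t_{a_1c_1}^2=-\frac\vartheta4\,\mathsf U\,p_1(t).$$
This cancels the term $j=1$ of the signal.

The noise hides what is left. Suppose that $0\le\mu,h_1,\dots,h_k\le\nu$ and $k\le6$. Since $|\nu|=16$, Fact 5.4(a) and (b) give
$$\mathsf{Poi}(\mu)\prod_{i\le k}\langle h_i,z+1\rangle\le e^{16}(|N|+16)^k\,\mathsf{Poi}(\nu).$$
The right side has bounded $\|\cdot\|_{\mathsf{Poi}(\nu)}$-norm. Since $\mathsf P_0\ge\alpha\,\mathbb E\,\mathsf{Poi}(\nu)$, Fact 5.4(d) shows that its average over the three cells has $\|\cdot\|_{\mathsf P_0}$-norm $O(\alpha^{-1/2})$.

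We apply this using $|t_{ac}|=z_{ac}+1$. The remainder in (9) contributes norm $O(\lambda^4/(d_{AC}\sqrt\alpha))$. For $j=2,3$,
$$|\mathsf U\,p_j(t)|\le\eta^j\,\mathsf U\,\mathbb E\prod_{i\le j}(z_{a_ic_i}+1)^2,$$
which has norm $O(\eta^2/\sqrt\alpha)$. The terms $j\ge4$ have total $\|\cdot\|_1$-norm at most $\sum_{j\ge4}(2\eta)^j/j!\lesssim\eta^4$. By Facts 5.4(e) and 3.2,
$$d_BD_H^2(\mathsf P_0,\mathsf P_1)\lesssim\frac{d_B\lambda^8}{\alpha d_{AC}^2}\lesssim\Big(\frac{n\varepsilon}{\Lambda_{\rm small}}\Big)^8\le\delta^6.\qquad∎$$

### 5.4 The Middle Regime

The next construction is used again in Section 6. Put
$$\lambda_0=\frac{d_{AC}^{1/2}}{d_B^{1/4}},\qquad\lambda=\delta\lambda_0,\qquad\kappa=\frac\lambda{d_{AC}},\qquad\eta=\frac{\lambda^2}{d_{AC}}=\frac{\delta^2}{\sqrt{d_B}}\le\frac14.$$
Let $m$ be a parameter with $\max\{1,\lambda\}\le m\le d_C$.

Give each row a uniform sign $\sigma_a$ and a weight $U_a\in(0,d_A]$ with $\mathbb EU_a\lesssim1$. Give each column a uniform sign $\tau_c$ and a weight $V_c\in(0,d_C]$ with $\mathbb EV_c\lesssim1$. Let $\xi_a\sim\mathrm{Ber}(m/d_A)$ and $\zeta_c\sim\mathrm{Ber}(m/d_C)$; these mark the noise. All variables are independent, except that a weight may depend on its own sign. Set
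$$u_a=\frac{mU_a}{d_A}+\xi_a,\qquad v_c=\frac{mV_c}{d_C}+\zeta_c,\qquad\mu^0=\frac{uv^T}m,\qquad\mu^1=\mu^0+\kappa\sigma\tau^T.\tag{10}$$
Call the rows *plain* if $U_a\ge1$ and $U_a$ is independent of $\sigma_a$. Define plain columns in the same way. If both are plain, then $\mu^1\ge0$. Whenever $\mu^1\ge0$, we have $\mathbb E|\mu^1|\lesssim m$.

Let $W=\exp((|u|+|v|)/m)$. The exponent is a sum of independent variables in $[0,2]$ with bounded total mean. So $\mathbb EW^k\lesssim1$ for each fixed $k$.

Resetting $\xi_a$, or both $\xi_a$ and $\zeta_c$, to one increases $\mu^0$ entrywise. It increases $|\mu^0|$ by at most the new value of $\log W$. Hence Fact 5.4(a) gives, for all $a$ and $c$,
$$\mathsf P_0\le\frac{d_A}m\,\mathbb E[\xi_aW\,\mathsf{Poi}(\mu^0)],\qquad\mathsf P_0\le\frac{d_{AC}}{m^2}\,\mathbb E[\xi_a\zeta_cW\,\mathsf{Poi}(\mu^0)].\tag{11}$$

**Lemma 5.8.** If rows and columns are plain, then $\|\mathsf P_1-\mathsf P_0\|_{\mathsf P_0}\lesssim\eta$.

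*Proof.* Expanding the exponential and averaging over the signs gives
$$\mathsf P_1-\mathsf P_0=\frac{\kappa^2}2\sum t_{ac}^2\,\mathsf P_0+\mathbb E_{u,v}M_{u,v},\qquad M_{u,v}=\mathsf{Poi}(\mu^0)\sum_{k\ge4\text{ even}}\frac{\kappa^k}{k!}\,\mathbb E_{\sigma,\tau}\langle\sigma\tau^T,t\rangle^k.$$

*The higher-order terms.* For even $k$, we have $\mathbb E(\sum\sigma_ax_a)^k\le(k-1)!!\,\|x\|_2^k$ and $((k-1)!!)^2\le k!$. Also $\sum u_a^{-2}\le d_A^3/m^2$ and $\sum v_c^{-2}\le d_C^3/m^2$. By Fact 5.4(c),
$$\|M_{u,v}\|_{\mathsf{Poi}(\mu^0)}^2=\sum_{k\ge4\text{ even}}\frac{(\kappa^2m)^k}{k!}\,\mathbb E\Big(\sum_a\frac{\sigma_a}{u_a}\Big)^k\,\mathbb E\Big(\sum_c\frac{\tau_c}{v_c}\Big)^k\le\sum_{k\ge4}\Big(\frac{\lambda^2}{m\sqrt{d_{AC}}}\Big)^k.$$
Since $\lambda\le m$, the ratio of this series is at most $\sqrt\eta\le1/2$. The sum is therefore $O(\eta^2)$. By Fact 5.4(d), $\|\mathbb EM_{u,v}\|_{\mathsf P_0}\lesssim\eta$.

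*The second-order term.* We have $\kappa^2d_{AC}=\eta$ and $t^2=z^2-2z+1$. So it suffices to show that $M_j=d_{AC}^{-1}\sum z_{ac}^j\,\mathsf P_0$ has bounded norm for $j=1,2$. By (11) and Fact 5.4(b),
$$0\le M_j\le\mathbb E[W\psi_j\,\mathsf{Poi}(\mu^0)],\qquad\psi_j(N)=\frac1{m^2}\sum_{a,c}\xi_a\zeta_c\frac{(N_{ac})_j}{(\mu^0_{ac})^j}.$$
If $\xi_a=\zeta_c=1$, then $\mu^0_{ac}\ge1/m$. Under $\mathsf{Poi}(\mu^0)$, the corresponding fractions in $\psi_j$ are independent, with mean one and variance at most $6m^2$. Their number is $|\xi||\zeta|\le m^2W$. So $\psi_j$ has second moment at most $W^2+6W$. By Fact 5.4(d), $\|M_j\|_{\mathsf P_0}^2\lesssim\mathbb EW^4\lesssim1$. ∎

**Corollary 5.9.** For a small constant $\delta$, if $1/\delta\le\lambda_0<d_C$, then all three problems require $\Omega(f_{\rm mid})$ samples.

*Proof.* The assumption $\lambda_0<d_C$ implies $d_B\ge2$. Take $U_a=V_c=1$, $m=\lambda$ and $n=d_B\lambda/\varepsilon=\delta f_{\rm mid}$. On cells with $\xi_a=\zeta_c=0$, we have $\mu^1_{ac}=\kappa(1+\sigma_a\tau_c)$. Since $m/d_C\le1/2$, Lemma 5.3 gives condition 3. Lemma 5.8 gives $d_BD_H^2\lesssim d_B\eta^2=\delta^4$. ∎

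### 5.5 Combining the Regimes

*Proof of Theorem 5.1.* In terms of $\lambda_0$,
$$f_{\rm mid}=\frac{d_B\lambda_0}\varepsilon,\qquad f_{\rm small}=\frac{d_B}\varepsilon\min\Big\{\lambda_0^{1/2},\frac{\lambda_0^{4/7}}{\varepsilon^{1/7}}\Big\},\qquad f_{\rm asym}\ge\frac{d_B}\varepsilon\min\Big\{\lambda_0,\frac{\lambda_0^{4/3}}{d_C^{1/3}}\Big\}.\tag{12}$$
Lemma 5.5 gives $f_{\rm asym}$ in every case. Let $\delta$ be the constant of Corollary 5.9.

- If $\lambda_0\ge d_C$, which includes $d_B=1$, then $f=f_{\rm asym}$.
- If $1/\delta\le\lambda_0<d_C$, then $f_{\rm small}\le f_{\rm mid}$, and Corollary 5.9 applies.
- Otherwise $\lambda_0\lesssim1$. Then $f_{\rm mid}\lesssim f_{\rm small}\lesssim d_B/\varepsilon$, and Lemma 5.6 applies.

For total variation we add the standard instance of [Pan08]. Let $n=\delta\sqrt{d_{ABC}}/\varepsilon^2$. Let $\mu^0$ have entries $n/d_{ABC}$, and let $\mu^1$ have entries $(1+\varepsilon\sigma_{ac})n/d_{ABC}$. By Fact 5.4(c),
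$$\|\mathsf P_1-\mathsf P_0\|_{\mathsf P_0}^2=\cosh(n\varepsilon^2/d_{ABC})^{d_{AC}}-1\lesssim\delta^2/d_B.$$
Lemmas 5.2 and 5.3 give $\mathrm{SC}_{\rm TV}\gtrsim\sqrt{d_{ABC}}/\varepsilon^2$. For $d_B=1$ the same argument needs no extra mass, since $|\mu^i|\ge n/2$.

Finally,
$$\frac{d_{AB}^{2/3}d_C^{1/3}}{\varepsilon^{4/3}}=\Big(\frac{d_{AB}^{3/4}d_C^{1/4}}\varepsilon\Big)^{2/3}\Big(\frac{\sqrt{d_{ABC}}}{\varepsilon^2}\Big)^{1/3}.$$
So the left side either equals $f_{\rm asym}$ or is at most $\sqrt{d_{ABC}}/\varepsilon^2$. ∎

## 6 Lower Bounds for CMI Testing

Given Theorem 5.1 and (8), the following theorem completes the proof of Result 1.

**Theorem 6.1.** For $\varepsilon\le\varepsilon_0$, we have $\mathrm{SC}_{\rm CMI}\gtrsim f_{\rm mid}\log(2+R)$.

### 6.1 Description of the Hard Distributions

We keep the notation of Section 5.4. By Theorem 5.1, we may assume that $R$ exceeds a large constant, chosen after $\delta$. We may also assume that $\lambda_0\log^2R\ge1$. Otherwise, (12) and $R\le1/\varepsilon$ give $f_{\rm mid}\log R\lesssim f_{\rm small}$.

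Set
$$m=\lambda_0\sqrt R,\qquad\rho=\frac\lambda m=\frac\delta{\sqrt R},\qquad n=\frac{d_B\lambda\log R}\varepsilon=\delta f_{\rm mid}\log R.$$
Since $R\le d_C/(\lambda_0\log d_C)$ and $R\le1/\varepsilon$, we have
$$1\le m\le\frac{d_C}{\sqrt R\log d_C},\qquad m\le\frac n{d_B}.\tag{13}$$
In particular $d_C\ge\sqrt R$ is large. It follows that $\lambda\ge\rho\ge d_C^{-2}$ and $\eta^2\ge d_A^{-12}$.

The weights come from the following claim, proved in Appendix A.3.

**Claim 6.2.** For every integer $k\ge2$ there are probability measures $\pi_+^k,\pi_-^k$ on $\{0\}\cup[1,k^2]$ whose moments agree up to order $k$. Their means are $O(1)$, and $\pi_+^k(\{0\})\gtrsim1$ while $\pi_-^k(\{0\})=0$.

Let $k_A=\lceil100\log d_A\rceil$ and $k_C=\lceil100\log d_C\rceil$. In (10), take $U_a=\rho+U_a'$ and $V_c=\rho+V_c'$. We use two kinds of rows.

- *Plain* rows (p) have $U_a'\sim\pi_-^{k_A}$, independently of $\sigma_a$.
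- *Skewed* rows (s) have $U_a'\sim\pi_{\sigma_a}^{k_A}$.

Columns are defined in the same way, with $k_C$. In every combination,
$$\mu^1_{ac}\ge\frac m{d_{AC}}(U_aV_c+\rho\sigma_a\tau_c)\ge0,$$
because all weights are at least $\rho$, and a negative sign forces a weight of at least one.

Superscripts indicate the kinds of rows and columns, in this order. We apply Lemma 5.2 to the mixtures whose laws of counts are
$$\mathsf P_0=\tfrac12(\mathsf P_0^{\rm pp}+\mathsf P_0^{\rm ps}),\qquad\mathsf P_1=\tfrac12(\mathsf P_0^{\rm pp}+\mathsf P_1^{\rm ss}).$$
Condition 1 is clear, and (13) gives condition 2. The next two lemmas give conditions 3 and 4, and hence prove Theorem 6.1.

**Lemma 6.3.** With skewed rows and columns, $\sum\varphi(\mu^1,q)\gtrsim\lambda\log R$ with probability at least $1/2$.

**Lemma 6.4.** $D_H^2(\mathsf P_0,\mathsf P_1)\lesssim\eta^2=\delta^4/d_B$.

*Proof of Lemma 6.3.* Call a row *light* if $U_a'=\xi_a=0$; its sign is then positive. Define light columns in the same way. By the inequalities of Chebyshev and Markov, the following hold together with probability at least $1/2$:

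- a constant fraction of the rows, and of the columns, are light;
- a constant fraction of the rows, and of the columns, have negative sign;
- $|u|,|v|\lesssim m$.

The cells with two negative signs show that $|\mu^1|\gtrsim m$. A light row has sum at most $(\lambda/d_A)(|v|/m+1)\lesssim\lambda/d_A$. Likewise, a light column has sum $O(\lambda/d_C)$.

There are $\Omega(d_{AC})$ cells in which a light row meets a light column. On each, $\mu^1\ge\kappa$ and $q\lesssim\lambda^2/(md_{AC})=\kappa\rho$. Each therefore contributes $\varphi(\mu^1,q)\ge\mu^1(\log(\mu^1/q)-1)\gtrsim\kappa\log R$. ∎

### 6.2 Bounding the Distance Between the Samples

We first show that skewing has little effect on the counts.

**Claim 6.5.** We have $\|\mathsf P_1^{\rm ss}-\mathsf P_1^{\rm ps}\|_1\le d_A^{-98}$. For $i=0,1$ and every $\tau$, we also have $\|\mathsf P_i^{\rm ps}(\cdot|\tau)-\mathsf P_i^{\rm pp}(\cdot|\tau)\|_1\le d_C^{-98}$.

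*Proof.* For the second statement, change the columns with $\tau_c=+1$ one at a time. Write $k=k_C$. Given all variables except $V_c'$, the counts in column $c$ have law
$$\mathsf{Poi}(y)\exp\Big(\frac{V_c'}{d_C}\sum_au_at_{ac}\Big),$$
where $y\ge0$ is the column of $\mu^i$ at $V_c'=0$. Expand this in $V_c'$ to order $k-1$. The polynomial part has the same average under $\pi_+^k$ and $\pi_-^k$. In the integral remainder the exponential is a probability measure, so the remainder has norm at most
$$\frac{(2k^2|u|/d_C)^k}{k!}\le\Big(\frac{2ek|u|}{d_C}\Big)^k.$$

Let $S$ be a sum of independent variables in $[0,\beta]$, and let $x\ge0$. Removing one summand at a time gives $\mathbb E(S+x)^j\le(\mathbb ES+x)\,\mathbb E(S+x+\beta)^{j-1}$. By induction, $\mathbb ES^k\le(\mathbb ES+k\beta)^k$.

All $u_a$ and $v_c$ are $O(k_C^2)$, since $m\le d_C\le d_A$ and $\log^2x/x$ decreases for large $x$. The expected norm of the remainder is thus at most
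$$\Big(\frac{Kk(m+k^3)}{d_C}\Big)^k\le e^{-k},$$
where we used (13) and that $R$ is large. Summing over the columns gives $2d_Ce^{-k_C}\le d_C^{-98}$.

The first statement follows by changing the rows in the same way, with $k=k_A$. Here we use $mk_A/d_A\lesssim mk_C/d_C\lesssim R^{-1/2}$. ∎

*Proof of Lemma 6.4.* Write
$$2(\mathsf P_1-\mathsf P_0)=(\mathsf P_1^{\rm ss}-\mathsf P_1^{\rm ps})+(\mathsf P_1^{\rm pp}-\mathsf P_0^{\rm pp})+\Gamma,\qquad\Gamma=(\mathsf P_1^{\rm ps}-\mathsf P_1^{\rm pp})-(\mathsf P_0^{\rm ps}-\mathsf P_0^{\rm pp}).$$
The first term has $\|\cdot\|_1$-norm at most $d_A^{-98}\le\eta^2$. The second has $\|\cdot\|_{\mathsf P_0}$-norm $O(\eta)$, by Lemma 5.8 and $\mathsf P_0\ge\frac12\mathsf P_0^{\rm pp}$. By Fact 5.4(e), it suffices to write $\Gamma=M+M'$ with $\|M\|_{\mathsf P_0}\lesssim\eta$ and $\|M'\|_1\lesssim\eta^2$.

If $\eta\ge1/d_C$, take $M=0$ and use Claim 6.5. Suppose then that $\eta d_C=\lambda^2/d_A<1$.

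The rows in $\Gamma$ are plain, so we can average over $\sigma$. This gives
$$\Gamma=\mathbb E_\tau\Big[\Big(\prod_a\cosh y_a-1\Big)D_\tau\Big],\qquad y_a=\kappa\sum_c\tau_ct_{ac},\qquad D_\tau=\mathsf P_0^{\rm ps}(\cdot|\tau)-\mathsf P_0^{\rm pp}.$$
Let $M=\mathbb E_\tau[\frac12\sum_ay_a^2D_\tau]$ and $M'=\Gamma-M$. We have $\|y_a\|_1\le2\lambda/d_A$ and $\|D_\tau\|_1\le d_C^{-98}$. Therefore
$$\|M'\|_1\lesssim(\eta d_C)^2d_C^{-98}\le\eta^2,\qquad\|M\|_1\le2\eta d_C^{-97}.$$

To bound $\|M\|_{\mathsf P_0}$, we interpolate between this estimate and a crude fourth moment. Pointwise,
$$|M|\le\kappa^2\sum_a\Big(\sum_c(z_{ac}+1)\Big)^2\mathsf P_0.$$
If $\xi_a=1$, then $\mu^0_{ac}\ge\rho/d_C\ge d_C^{-3}$ for all $c$. The first inequality in (11) also holds for the mixture $\mathsf P_0$. Combining it with Fact 5.4(b) and $|\xi|\le mW$ gives
$$|M|\le\kappa^2d_Ad_C^6\,\mathbb E\big[W^2(|N|+1)^2\,\mathsf{Poi}(\mu^0)\big].$$
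Let $\psi=M/\mathsf P_0$. We have $\kappa^2d_A=\eta/d_C$ and $|\mu^0|\le mW\le d_CW$. Facts 5.4(d) and 3.1 therefore give $\|\psi\|_{L^4(\mathsf P_0)}\lesssim\eta d_C^7$. By Hölder's inequality,
$$\|M\|_{\mathsf P_0}=\|\psi\|_{L^2(\mathsf P_0)}\le\|\psi\|_{L^1(\mathsf P_0)}^{1/3}\|\psi\|_{L^4(\mathsf P_0)}^{2/3}\lesssim\eta\,d_C^{-97/3+14/3}\le\eta.\qquad∎$$

## Conclusion

For all alphabet sizes and all sufficiently small thresholds, we have determined the sample complexity of conditional independence testing up to constant factors in three distances. This proves the conjecture of [SST25] and the optimality of the tester of [CDKS18]. CMI testing differs from testing in $D_H^2$ in two places: the term $\log(1/\varepsilon)/\varepsilon$, and the factor $\log(2+R)$ on $f_{\rm mid}$.

### Open Questions

1. Our error probability is constant. What is the optimal dependence on it?
2. The CMI can be as large as $\log d_C$. What is the sample complexity for thresholds between $\varepsilon_0$ and $\log d_C$?
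3. The tolerant problem raised in [SST25], in which the null hypothesis is $I(A:C|B)\le\varepsilon_1$, is not addressed here.

## Appendix A: Calculations

### A.1 Remaining Proof from Section 3

*Proof of Lemma 3.3.* Let $L_k$ be the Laguerre polynomials and $J_0$ the Bessel function. For $x,s\ge0$ we have [Sze75, (5.1.16) and (7.21.3)]
$$e^{-s}\sum_{k\ge0}L_k(x)\frac{s^k}{k!}=J_0(2\sqrt{xs}),\qquad|L_k(x)|\le e^{x/2}.$$
Define $G(k)=(1-L_{k+1}(\ell))/(k+1)$. Since $L_0=1$, the first identity gives
$$g(s)=\frac{1-J_0(2\sqrt{\ell s})}s,\qquad g(0)=\ell.$$
Now $J_0(x)=1-x^2/4+O(x^4)$ near zero, $J_0(x)<1$ for $x>0$, and $J_0(x)\to0$ as $x\to\infty$. Hence $1-J_0(x)\asymp\min\{1,x^2\}$, and $g(s)\asymp\min\{\ell,1/s\}$.

Finally, $G(k)^2\le4e^\ell/(k+1)^2$ and $e^\ell=e\,d_C^{1/4}$. Fact 3.1 gives the second bound. ∎

### A.2 Remaining Proof from Section 5

*Proof of Claim 5.7.* Let $\pi_0$ be the law of $(\omega_1,\omega_2,\omega_1\omega_2)$, with $\omega_1,\omega_2$ independent and uniform on $[0,1]$. Map each probability measure on $[0,1]^3$ to its vector of moments of degrees one to three. The image is a convex subset of $\mathbb R^{19}$. It suffices to show that $\pi_0$ maps to an interior point, since we can then decrease the coordinate $\omega_3^2$ slightly.

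Suppose it does not. A supporting hyperplane then gives a nonzero polynomial $p$ of degree at most three, with $p\ge0$ on the cube and $\int p\,d\pi_0=0$. So $p$ vanishes at $(\omega_1,\omega_2,\omega_1\omega_2)$ for all $\omega_1,\omega_2\in(0,1)$. These points are minima of $p$ in the interior of the cube, so $\partial p/\partial\omega_3$ vanishes there too.

Writing $p$ as a polynomial in $\omega_1$, $\omega_2$ and $\omega_3-\omega_1\omega_2$ shows that $(\omega_3-\omega_1\omega_2)^2$ divides $p$. This factor has degree four, a contradiction. ∎

### A.3 Remaining Proof from Section 6

*Proof of Claim 6.2.* Let $\mathcal T=\{0,2,3\}\cup\{j^2:1\le j\le k\}$. For $x\in\mathcal T$, put
$$w_x=\frac{(k!)^2}{\prod_{y\in\mathcal T\setminus\{x\}}(x-y)}.$$
These are multiples of the divided-difference weights on $k+3$ nodes. So $\sum_xw_xp(x)=0$ for every polynomial $p$ of degree at most $k+1$.

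We have $|w_0|=1/6$. For $1\le j\le k$,
$$|w_{j^2}|=\frac{2\,(k!)^2}{(k-j)!\,(k+j)!\,|j^2-2|\,|j^2-3|}\lesssim j^{-4}.$$
For $x\in\{2,3\}$,
$$|w_x|=\Big(x\prod_{j\le k}|1-x/j^2|\Big)^{-1}\lesssim1,$$
since the infinite product converges to a nonzero limit. Thus $\sum_x(1+x)|w_x|\lesssim1$.

The positive and negative parts of $\sum_xw_x\delta_x$ have the same mass, which lies between $1/6$ and a constant. Normalize both. Let $\pi_+^k$ be the part that contains the node $0$, and let $\pi_-^k$ be the other. ∎
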